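\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1:}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Sharp Local Blow Up Criterion for Critical Aggregation Equations with General Kernels and Degenerate Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider aggregation equations in dimension $d\ge3$ whose kernel behaves like $c|x|^{-\alpha}$ at the origin and whose diffusion behaves like $\overline Au^{1+\alpha/d}$ at high density. Bedrossian, Rodr\'iguez and Bertozzi found a mass $M_c$ below which solutions are global. They showed that it is sharp under two further structure conditions, using data of very negative free energy. We remove both conditions and prove that the threshold is local: every solution with mass $M_c+\delta$ in a sufficiently small ball of radius $r$ blows up within time $O(r^{\alpha+2})$. No assumption is made on symmetry, free energy or moments. Both the mass and the time scale are optimal.
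\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{AE}
\partial_tu+\nabla\cdot(u\,\nabla\K*u)=\Delta A(u)\quad\text{in }D\times(0,T)
\end{equation}
describes a population that attracts itself through $\K$ and disperses by degenerate diffusion. It includes the Patlak-Keller-Segel (PKS) models of chemotaxis. When the two effects balance at small scales, the mass decides whether singularities can form. For power-law diffusion with the Bessel or Newtonian potential, see \cite{Sugiyama,BCL}.

Bedrossian, Rodr\'iguez and Bertozzi \cite{BRB} treated general $\K$ and $A$. Suppose that $\K\sim c|x|^{-\alpha}$ at the origin and $A'(z)\sim m\overline Az^{m-1}$ at infinity, with $m=1+\alpha/d$. They proved that solutions are global below a mass $M_c$ which depends only on these leading terms \cite[Theorem 7]{BRB}. Their converse \cite[Theorem 5]{BRB} is narrower. It produces blow up from data of very negative free energy, and it assumes
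\[
\textbf{(B2)}\quad x\cdot\nabla\K\le-\alpha\K+C,\qquad\qquad
\textbf{(B4)}\quad A(z)\le(m-1)\Phi(z)\ \text{ for large }z,
\]
where $\Phi''=A'/z$ is the entropy density. These conditions restrict the lower order terms. They exclude $A(z)=z^m-z$ at infinity, and $\K=|x|^{-\alpha}+|x|^{-\alpha/2}$ at the origin. Without them the virial identity contains errors that are unbounded near a singularity.

Bedrossian and Kim \cite{BK} avoided this obstacle for radial solutions of PKS models by comparing mass functions. Their argument needs no sign condition on the energy. Other criteria that allow positive energy appear in \cite{CCE,CG}. For linear diffusion in the plane, local concentration of mass is known to force blow up \cite{BCKZ,BKZ}. There the time derivative of a localized moment is bounded by the mass alone, which is not the case when $m>1$.

We prove a local criterion, with the sharp constant $M_c$, for arbitrary solutions of \eqref{AE} and assuming only the leading order asymptotics. To our knowledge no such criterion was known for these inhomogeneous problems.

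The proof studies measure-valued limits of rescaled solutions, as is done in the plane in \cite{LSV,CLW}. The free energy is of no use along such a sequence, since a small concentration of mass near $M_c$ can carry unbounded energy of either sign. Three steps replace it: a modulus of continuity in time that depends only on the mass, a proof that atoms of mass $M_c$ cannot form in the limit, and an estimate showing that mass cannot leak away slowly over infinitely many scales. We also use several known ideas:
\begin{itemize}
\item point selection \cite{PQS} and minimal counterexamples \cite{KM};
\item the concavity of a power of the second moment for homogeneous gradient flows (see \cite{CCE,CG});
\item continuous Steiner symmetrization \cite{CHVY};
\item radial mass comparison \cite{KY,BK}.
\end{itemize}

\noindent\textit{Outline of Paper.} The rest of this section fixes the setting and states the results. Section \ref{sec:reg} proves the local estimates, and Section \ref{sec:flows} constructs the limit flows. Section \ref{sec:atoms} treats atoms of nearly critical mass. Section \ref{sec:rigid} proves a rigidity theorem, and Section \ref{sec:blow} deduces blow up. Three standard lemmas are proved in the Appendix.

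\subsection{Definitions and Assumptions}

Let $d\ge3$. The domain $D$ is either $\R^d$, or smooth, bounded and convex with the no-flux condition. Densities are extended by zero and identified with measures. Thus $u_t(E)=\int_Eu(x,t)\,dx$, and time derivatives are written $\partial_t$. The ball $B_r(x)$ is open and $B_r=B_r(0)$. We fix a smooth cutoff $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$. Measures converge vaguely, that is, against $C_c$.

\begin{definition}[Admissibility, \cite{BRB}]
The kernel $\K=\mathsf k(|x|)$ is $C^3$ away from the origin, $\mathsf k$ is non-increasing, $\mathsf k''$ and $\mathsf k'(r)/r$ are monotone near $0$, and $|D^j\K|\lesssim|x|^{2-d-j}$ for $j=1,2,3$. The function $A\in C^1([0,\infty))$ satisfies $A(0)=0$, $A'>0$ on $(0,\infty)$, $\liminf_{z\to\infty}A'(z)>0$ and $\int_0^1A'(z)z^{-1}dz<\infty$.
\end{definition}

By \cite[Theorems 1--4]{BRB}, each $0\le u_0\in L^1\cap L^\infty$ generates a unique weak solution on a maximal interval $[0,T_\star)$. It conserves mass and is continuous in $L^1$. On compact time intervals it is bounded and $\nabla A(u)\in L^2$. If $T_\star<\infty$, then $u$ is unbounded on $[0,T_\star)$.

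Throughout, $0<\alpha\le d-2$, $m=1+\alpha/d\in(1,2)$ and $\beta=\alpha+2$. We assume that $\K$ and $A$ are admissible and that, for some $c,\overline A>0$,
\begin{itemize}
\item[\textbf{(B1)}] $\K(x)=c|x|^{-\alpha}+o(|x|^{-\alpha})$ as $x\to0$;
\item[\textbf{(B3)}] $A'(z)=m\overline Az^{m-1}+o(z^{m-1})$ as $z\to\infty$.
\end{itemize}
Put $\K_0=c|x|^{-\alpha}$, $A_0(z)=\overline Az^m$ and $P(z)=\frac{m\overline A}{m-1}z^{m-1}$. Let $C_*$ be the best constant in $\iint|x-y|^{-\alpha}g(x)g(y)\le C_*\|g\|_1^{2-m}\|g\|_m^m$, and let
\[
M_c=\Big(\frac{2\overline A}{(m-1)C_*c}\Big)^{1/(2-m)}.
\]
Then, for $g\ge0$,
\begin{equation}\label{HLS}
\F_0(g):=\frac{\overline A}{m-1}\int g^m-\frac12\int g\,\K_0*g\ \ge\ \frac{cC_*}2\big(M_c^{2-m}-\|g\|_1^{2-m}\big)\|g\|_m^m.
\end{equation}
By \cite{BCL} and \cite[\S2.2]{CCH}, there is a continuous, compactly supported, radially non-increasing function $V$ with
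\begin{equation}\label{V}
\|V\|_1=M_c,\qquad\nabla A_0(V)=V\,\nabla\K_0*V.
\end{equation}

\subsection{Summary of Results}

\begin{theorem}[Local Criterion for Finite Time Blow Up]\label{thm:main}
For all $M,\delta>0$ there are $r_0,L>0$, depending only on $M,\delta,\K$ and $A$, with the following property. If $\|u_0\|_1\le M$, $0<r\le r_0$, $B_{Lr}(x_0)\subset D$ and
\[
\int_{B_r(x_0)}u_0\,dx\ge M_c+\delta,
\]
then $T_\star\le Lr^{\alpha+2}$.
\end{theorem}

The next theorem shows that the same mass and the same time scale govern existence.

\begin{theorem}[Continuation]\label{thm:cont}
Let $D=\R^d$ and $\|u_0\|_1\le M$.
\begin{itemize}
\item[(i)] For each $\delta>0$ there are $\tau,C>0$, depending only on $M,\delta,\K$ and $A$, with the following property. If $r\le1$ and $\sup_x\int_{B_r(x)}u_0\le M_c-\delta$, then $T_\star>\tau r^\beta$ and $\|u(t)\|_\infty\le Ct^{-d/\beta}$ for $0<t\le\tau r^\beta$.
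\item[(ii)] If $T_\star<\infty$, then $u_t$ converges to a measure as $t\nearrow T_\star$. The blow up points are exactly the atoms of this measure. There is at least one, and each has mass at least $M_c$.
\end{itemize}
\end{theorem}

\begin{corollary}[Sharp Critical Mass]\label{cor}
Under \textbf{(B1)} and \textbf{(B3)} alone, the following hold.
\begin{itemize}
\item[(i)] Let $0\le g\in L^1\cap L^\infty(\R^d)$ have mass greater than $M_c$, and let $x_0\in D$. For all large $\lambda$, the solution with datum $\lambda^dg(\lambda(x-x_0))|_D$ blows up in finite time. In particular, blow up occurs at every mass above $M_c$.
\item[(ii)] A global, unbounded solution on $\R^d$ concentrates exactly the critical mass:
$\lim_{r\to0}\sup_{x,t}u_t(B_r(x))=M_c$.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} fails for $\delta=0$, because the dilations of $V$ are stationary when $(\K,A)=(\K_0,A_0)$. By Theorem \ref{thm:cont}(i), the time $r^{\alpha+2}$ is optimal. For PKS with power-law diffusion, $\eps$-regularity was proved in \cite{Sugiyama2,ST3}, finiteness of the type II blow up points in \cite{ST4}, and concentration of the critical mass along subsequences in \cite{BK}.
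\end{remark}

\subsection{Properties of the Rescaled Problems}

Let $(\mathrm P_r)$ denote \eqref{AE} with $\K^r(x)=r^\alpha\K(rx)$ and $A^r(z)=r^{dm}A(r^{-d}z)$. Let $(\mathrm P_0)$ denote \eqref{AE} with $\K_0$ and $A_0$. \emph{Rescaling by $\lambda$ about $(x_0,t_0)$} is the map
\[
u\mapsto\lambda^du(x_0+\lambda x,t_0+\lambda^\beta t).
\]
It preserves mass and takes $(\mathrm P_r)$ to $(\mathrm P_{r\lambda})$.

Since $\mathsf k'(r)/r$ is monotone, the monotone density theorem applies to $s\mapsto\mathsf k(\sqrt s)$ and gives $\mathsf k'(r)\sim-c\alpha r^{-\alpha-1}$. Hence $\nabla\K^r\to\nabla\K_0$ locally uniformly away from the origin as $r\to0$. Also $A^r\to A_0$ locally uniformly. For $0\le r\le1$,
\begin{equation}\label{bounds}
|\nabla\K^r|\le C|x|^{-\alpha-1},\qquad (A^r)'(z)\le C(z^{m-1}+r^\alpha),\qquad (A^r)'(z)\ge z^{m-1}/C\ \text{ for }z\ge Cr^d.
\end{equation}

From now on $M$ is fixed, and constants may depend on it. A \emph{solution} is a bounded, non-negative weak solution of mass at most $M$, and $b$ denotes its drift $\nabla\K^r*u$. For $\phi\in C_c^\infty(D)$,
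\begin{equation}\label{weak}
\frac d{dt}\int\phi\,du_t=\int A^r(u)\Delta\phi+\frac12\iint_{x\ne y}(\nabla\phi(x)-\nabla\phi(y))\cdot\nabla\K^r(x-y)\,du_t(x)\,du_t(y).
\end{equation}

\section{Local Regularity}\label{sec:reg}

\begin{lemma}[Regularity Below the Critical Mass]\label{lem:reg}
Let $r,\tau\le1$ and $\delta>0$. Let $u$ solve $(\mathrm P_r)$ with $B_1\subset D$, and suppose $u_t(\overline B_1)\le M_c-\delta$ for $0\le t\le\tau$. Then $u\le C_\delta t^{-d/\beta}$ in $B_{1/2}\times(0,\tau]$. In $B_{1/4}\times(0,\tau]$,
\begin{equation}\label{regest}
A^r(u)/u+|x|^{-\alpha}*u\le C_\delta t^{-\alpha/\beta},\qquad|b|\le C_\delta t^{-(\alpha+1)/\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The estimates \eqref{regest} follow from the first bound and \eqref{bounds}, on splitting the convolutions at distance $t^{1/\beta}/4$. Suppose the first bound fails.

\step1 Put $\rho=\min(1-|x|,t^{1/\beta})$. There are solutions $u^n$ with $\Theta_n=\operatorname{ess\,sup}\rho^du^n\to\infty$. Choose a Lebesgue point $(x_n,t_n)$ at which $\rho^du^n\ge\Theta_n/2$, and rescale about it by $\rho(x_n,t_n)\Theta_n^{-1/d}\to0$. On the cylinder $|x|<\Theta_n^{1/d}/2$, $-\Theta_n^{\beta/d}/2<t\le0$, the rescaled solutions are bounded by $2^d$ and have mass at most $M_c-\delta$. By Lemma \ref{lem:DG}, their integrals over $B_1\times(-1,0)$ are bounded below. Lemma \ref{lem:comp} then yields a solution $v\not\equiv0$ of $(\mathrm P_0)$ on $\R^d\times(-\infty,0)$, with $v\le2^d$ and mass at most $M_c-\delta$.

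\step2 The energy $\F_0(v(t))$ is bounded. By Lemma \ref{lem:energy} it is non-increasing, and the flux $\nabla A_0(v)-vb$ lies in $L^2(\R^d\times(-\infty,0))$. Hence every limit $g$ of translates $v(x_n+\cdot,t_n+\cdot)$ with $t_n\to-\infty$ satisfies $\nabla A_0(g)=g\nabla\K_0*g$. Test this with $x\chi(x/R)$, symmetrize, and let $R\to\infty$. The result is $\F_0(g)=0$, so $g=0$ by \eqref{HLS}.

Lemma \ref{lem:DG} now shows that $\|v(t)\|_\infty\to0$ as $t\to-\infty$. Therefore $\F_0(v(t))\le0$ for all $t$, and \eqref{HLS} gives $v\equiv0$, a contradiction.
\end{proof}

The right side of \eqref{weak} is not bounded in terms of the mass. Nevertheless the following holds.

\begin{lemma}[Equicontinuity]\label{lem:equi}
Let $U$ be open and $\phi\in C_c(U)$. There is a modulus of continuity $\omega_\phi$ such that $|\int\phi\,d(u_t-u_s)|\le\omega_\phi(|t-s|)$ for every solution of $(\mathrm P_r)$ with $r\le1$ and $U\subset D$.
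\end{lemma}

\begin{proof}
Consider solutions $u^n$ and closed time intervals $\J_n$ with $|\J_n|\to0$. Call the sequence \emph{frozen} in an open set $W$ if the oscillation of $\int\phi\,du^n_t$ over $\J_n$ tends to zero for all $\phi\in C_c(W)$. This is a local property. We must show that every such sequence is frozen in $U$.

Suppose first that $W\subset U$ is open, that $u^n_t(W)\le M_c/2$ on $\J_n$, and that $\phi\in C_c^\infty(U)$ has $\operatorname{supp}D^2\phi\subset W$. Pairs $(x,y)$ close to the diagonal contribute to \eqref{weak} only near $\operatorname{supp}D^2\phi$. So \eqref{regest} gives
\begin{equation}\label{osc}
\operatorname*{osc}_{t\in\J_n}\int\phi\,du^n_t\le C|\J_n|^{2/\beta}.
\end{equation}

Put $\eps=M_c/10$. We prove by induction on $k$, for all $U$, that the sequence is frozen in $U$ if $u^n_t(U)\le k\eps$ on $\J_n$. For $k\le5$ this follows from \eqref{osc}. Let $k\ge6$. It is enough to find a frozen subsequence of any given sequence.

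Suppose no subsequential limit of $u^n_{s_n}$, with $s_n\in\J_n$, has an atom in $U$ of mass greater than $(k-2)\eps$. Then each point of $U$ has a neighborhood of mass at most $(k-1)\eps$ on $\J_n$ for large $n$, and the induction hypothesis applies.

Otherwise we may assume that $u^n_{s_n}\to\mu$, $0\in U$ and $\mu(\{0\})>(k-2)\eps$. Fix $\overline B_\rho\subset U$. Let $\J_n'\subset\J_n$ be the maximal interval containing $s_n$ on which $u^n_t(B_\rho)\ge(k-5)\eps$. On $\J_n'$ the set $U\setminus\overline B_\rho$ has mass at most $M_c/2$. So \eqref{osc} holds on $\J_n'$ for all $\phi\in C_c^\infty(U)$ that are affine near $\overline B_\rho$.

We claim that $\J_n'=\J_n$ for large $n$. If not, then along a subsequence there are $t_n\in\J_n'$ with $u^n_{t_n}(B_\rho)=(k-5)\eps$ and $u^n_{t_n}\to\nu$. By \eqref{osc}, $\nu=\mu$ on $U\setminus\overline B_\rho$, and
\[
\Big|\int_{\overline B_\rho}x\,d\nu\Big|=\Big|\int_{\overline B_\rho}x\,d\mu\Big|<2\eps\rho.
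\]
An atom of $\nu$ in $\overline B_\rho$ of mass greater than $(k-2)\eps$ would lie on $\partial B_\rho$, since $\nu(B_\rho)\le(k-5)\eps$. It would make the left side larger than $(k-4)\eps\rho$. So there is no such atom.

We can therefore choose finitely many $\phi_i\in C_c(U;[0,1])$ with $\int\phi_i\,d\nu<(k-1)\eps$, such that the interiors of the sets $\{\phi_i=1\}$ cover $\overline B_\rho$. Consider the maximal subinterval of $\J_n'$ containing $t_n$ on which $\int\phi_i\,du^n_t\le(k-1)\eps$ for all $i$. On it the sequence is frozen in those interiors by induction, and hence in all of $U$. The inequalities thus remain strict, so the subinterval is all of $\J_n'$. This gives $\nu=\mu$ in $U$, which is impossible. The claim follows.

Since $\rho$ is arbitrary, \eqref{osc} holds for large $n$ for every $\phi\in C_c^\infty(U)$ that is constant near $0$. Such functions are dense in $C_c(U)$.
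\end{proof}

\begin{proof}(\textbf{Theorem \ref{thm:cont}})
For (i), rescale to $r=1$. Apply Lemma \ref{lem:equi} to the translates of a function $\phi$ between $\mathbf 1_{\overline B_{1/2}}$ and $\mathbf 1_{B_1}$. For a fixed time, all closed balls of radius $1/2$ keep mass at most $M_c-\delta/2$. Lemma \ref{lem:reg} gives the bound, and the solution continues.

For (ii), the limit exists by Lemma \ref{lem:equi}. By Lemma \ref{lem:reg}, $u$ is bounded near every point at which the limit has mass less than $M_c$. By (i), applied locally at a time close to $T_\star$, it is also bounded outside a large ball; here the proof of (i) is used only for balls far from the origin, where the mass is small. Since $u$ is unbounded, there is an atom.
\end{proof}

\section{Limit Flows}\label{sec:flows}

\begin{definition}[Limit Flow]
Let $u^n$ solve $(\mathrm P_{r_n})$ on $D_n\times[0,T_n]$, where $r_n\to0$, $T_n\to\infty$, and every ball is contained in $D_n$ for large $n$. If $u^n_t\to\mu_t$ locally uniformly in $t\ge0$, we call $\mu$ a \emph{limit flow}. We use the same name for time translates, and for curves on $\R$ whose restrictions to all half-lines $[t_0,\infty)$ are limit flows. An atom is \emph{heavy} if its mass is at least $M_c$. We write $S$ for the closed set of $(x,t)$ such that $\mu_t$ has a heavy atom at $x$.
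\end{definition}

By Lemma \ref{lem:equi}, every such sequence $u^n$ has a convergent subsequence. By a diagonal argument, the limit flows on $[0,\infty)$ form a compact set. This set is invariant under rescaling by any $\lambda>0$ about any $(x_0,t_0)$ with $t_0\ge0$.

\begin{proposition}[Properties of Limit Flows]\label{prop:flows}\leavevmode
\begin{itemize}
\item[\textbf{(F1)}] The mass is constant in time.
\item[\textbf{(F2)}] After the initial time and away from $S$, the measure $\mu_t$ has a density $f$. It is bounded at positive distance from $S$, locally in time. It solves $\partial_tf=\Delta A_0(f)-\nabla\cdot(fb)$, where $b=\nabla\K_0*\mu_t$. Lemmas \ref{lem:reg} and \ref{lem:DG} hold with $r=0$, and so does \eqref{weak} for $\phi$ affine near $S$.
\item[\textbf{(F3)}] Suppose that limit flows, or approximating solutions, converge to a flow that vanishes on $U\times[t_1,t_2]$. Then their densities tend to zero locally uniformly on $U\times(t_1,t_2]$.
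\item[\textbf{(F4)}] The center of mass is constant if the first moment is finite. If $\mu_s=a\delta_0$, then for all $t\ne s$ and $R>0$,
\begin{equation}\label{tail}
\mu_t(\{|x|>R\})\le C\exp\big(-R|t-s|^{-1/\beta}\big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:equi} and scaling,
\begin{equation}\label{large}
\Big|\int\chi(x/R)\,d(\mu_t-\mu_s)\Big|\le\omega_\chi(|t-s|R^{-\beta}).
\end{equation}
This proves \textbf{(F1)}, and also tightness on compact time intervals.

Near a point outside $S$, a small ball has mass at most $M_c-\delta$ during a short time interval. By tightness this holds uniformly for large $|x|$. So Lemmas \ref{lem:reg} and \ref{lem:comp} give \textbf{(F2)}. In passing to the limit in \eqref{weak}, note that the integrand is continuous off the diagonal and decays at infinity. Near the diagonal it vanishes close to $S$, and elsewhere it is $O(|x-y|^{-\alpha})$ with bounded densities. Property \textbf{(F3)} follows from Lemmas \ref{lem:reg} and \ref{lem:DG}.

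For \textbf{(F4)}, work on the time interval $[0,1]$. By tightness, \eqref{regest} holds outside some ball $B_{R_0}$. For $\phi=x_i\chi(x/R)$ and large $R$, the right side of \eqref{weak} is $O(R^{-1}t^{-\alpha/\beta})$. This gives the first assertion.

For \eqref{tail}, rescale so that $\{s,t\}=\{0,1\}$. By \eqref{large}, $R_0$ now depends only on $M$. Take a smooth $\phi\ge0$ that vanishes on $B_{R_0+1}$, equals $e^{|x|}$ for $R_0+2\le|x|\le L$, and is constant for $|x|\ge L+1$. We can arrange that $|\nabla\phi|+|D^2\phi|\le C(1+\phi)$ uniformly in $L$. By \eqref{regest} and \textbf{(F1)},
\[
\Big|\frac d{dt}\int\phi\,d\mu_t\Big|\le Ct^{-(\alpha+1)/\beta}\Big(1+\int\phi\,d\mu_t\Big).
\]
Since $\alpha+1<\beta$, Gronwall's inequality applies in either direction of time. Now let $L\to\infty$.
\end{proof}

\section{Atoms of Nearly Critical Mass}\label{sec:atoms}

In this section $\mu$ is a limit flow that starts at a negative time and has a heavy atom at $(0,0)$. We write $R=R(t)=|t|^{1/\beta}$.

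\begin{lemma}\label{lem:crit}
If the mass of $\mu$ is at most $M_c$, then $\mu_t=M_c\delta_0$ for $t\le0$.
\end{lemma}

\begin{proof}
By \textbf{(F4)}, the center of mass is $0$, and $I(t)=\int|x|^2d\mu_t$ is finite and continuous. If $I(t)>0$, then $\mu_t$ has no heavy atom. Thus $I'=2\alpha\F_0\ge0$ on $\{I>0\}$, by Lemma \ref{lem:energy} and \eqref{HLS}. Since $I(0)=0$, we get $I=0$ for $t\le0$.
\end{proof}

We say that $\mu$ is \emph{$\eps$-concentrated} at time $t<0$ if
\[
\mu_t(B_{\eps R})\ge M_c-\eps,\qquad\mu_t(B_{R/\eps})\le M_c+\eps,
\]
and $\mu_t$ has density at most $\eps R^{-d}$ on $\{\eps R\le|x|\le R/\eps\}$.

\begin{lemma}\label{lem:conc}
For each $\eps>0$ there is $\eta>0$ such that $\mu$ is $\eps$-concentrated at $t=-1$ in either of the following cases:
\begin{itemize}
\item[(a)] $\mu$ is defined on $[-2,0]$, and $\mu_t(B_{1/\eta})\le M_c+\eta$ there;
\item[(b)] $\mu_{t_0}=a\delta_{x_0}$ for some $t_0<-1$ and $a\le M_c+\eta$.
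\end{itemize}
\end{lemma}

\begin{proof}
Take counterexamples with $\eta\to0$. We may assume that their starting times $t_0^n$ lie in $[-2,-1)$ and converge. After time shifts tending to zero, a subsequence converges, and the limit is $M_c\delta_0$ up to time $0$ by Lemma \ref{lem:crit}. This gives the two mass conditions. It also gives the density bound, by \textbf{(F3)}, unless $t_0^n\to-1$.

In the remaining case (b) holds, $x_0^n\to0$, and $\sigma=(-1-t_0^n)^{1/\beta}\to0$. For $|x|\ge\eps$, \eqref{tail} bounds the mass of $B_{2\sigma}(x)$ during $[t_0^n,-1]$ by $Ce^{-\eps/(2\sigma)}$. Lemmas \ref{lem:reg} and \ref{lem:DG}, applied at scale $\sigma$, bound the density at time $-1$ by $C\sigma^{-d}e^{-\gamma\eps/(2\sigma)}$. This tends to zero.
\end{proof}

\begin{lemma}[Capture of Mass]\label{lem:capture}
There are $\varrho>0$ and $\eps_0\in(0,\varrho/4)$ with the following property. If $\eps\le\eps_0$ and $\mu$ is $\eps$-concentrated at all $t\in(t_0,0)$, then
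\[
\mu_t(B_{4\varrho R})\le\mu_0(\{0\})\qquad\text{for }t\in(t_0,0).
\]
\end{lemma}

\begin{proof}
Use the variables $y=x/R$ and $s=-\log|t|$, and let $e=y/|y|$. In $\{\eps<|y|<1/\eps\}$, the rescaled measure $\tilde\mu$ has a density $\tilde f\le\eps$, which solves
\[
\partial_s\tilde f=\Delta A_0(\tilde f)-\nabla\cdot(\tilde fv),\qquad v=\nabla\K_0*\tilde\mu+y/\beta.
\]
Define $\rho$ by $c\alpha M_c\rho^{-\alpha-1}-\rho/\beta=3$, and put $\varrho=\rho/8$. On $\{\rho/2\le|y|\le2\rho\}$ we have $v=M_c\nabla\K_0+y/\beta+O(\eps)$. We also have $|\nabla\cdot v|\le C$ there, because $\Delta\K_0$ is either locally integrable or a multiple of $\delta_0$. For small $\eps$, it follows that $v\cdot e\le-2$ on $\{\rho/2\le|y|\le\rho\}$.

Define $U$ by $P(U)=(\rho-|y|)_+$. This function is $C^1$ away from the origin, and for $\rho/2<|y|<\rho$,
\[
-\Delta A_0(U)+\nabla\cdot(Uv)=\nabla\cdot\big(U(v+e)\big)\ge U\Big(\frac1{(m-1)(\rho-|y|)}-C\Big).
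\]
So $U$ is a stationary supersolution in $\mathcal O=\{\rho-\ell<|y|<2\rho\}$ for a fixed small $\ell\le\rho/2$. Take $\eps_0$ so small that $\tilde f<U$ for $\rho-\ell\le|y|\le\rho-\ell/2$.

In $\mathcal O$ we have Kato's inequality (compare \cite{Otto})
\begin{equation}\label{kato}
\partial_s(\tilde f-U)_+\le\Delta z_+-\nabla\cdot\big((\tilde f-U)_+v\big),\qquad z=A_0(\tilde f)-A_0(U).
\end{equation}
To see this, test the difference of the two equations with $\min(z_+/\sigma,1)$ times a cutoff. The time derivative is handled by the chain rule, since $U$ does not depend on $s$. The term containing $\sigma^{-1}(\tilde f-U)v\cdot\nabla z$ is absorbed by the dissipation, with error $O(\sigma^{2/m-1})$, because $|\tilde f-U|^m\le C|z|$. This error vanishes as $\sigma\to0$, since $m<2$.

Let $\zeta\in C_c^\infty(B_{2\rho})$ be non-negative and equal to $1$ on $B_{3\rho/2}$. Put
\[
\mathcal M(s)=\int\zeta\,d\tilde\mu-\int_{\mathcal O}\zeta(\tilde f-U)_+=\tilde\mu(\overline B_{\rho-\ell})+\int_{\mathcal O}\min(\tilde f,U).
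\]
The function $(\tilde f-U)_+$ vanishes near the inner boundary of $\mathcal O$, and $U=0$ on $\operatorname{supp}\nabla\zeta$. Therefore \eqref{kato} and the equation for $\tilde f$ give $\mathcal M'\ge0$ in distributions. Moreover,
\[
\mu_t(B_{4\varrho R})\le\mathcal M\le\mu_t(B_{8\varrho R}).
\]
The upper limit of the right side as $t\to0$ is at most $\mu_0(\{0\})$. This proves the lemma for almost every $t$, and then for every $t$ by lower semicontinuity.
\end{proof}

We can now show that an atom of exactly critical mass must already have existed at earlier times.

\begin{lemma}[Critical Atoms Lie in Vacuum]\label{lem:vacuum}
There is $\eta_1\in(0,M_c)$ with the following property. Suppose $\mu_0(\{0\})=M_c$ and $\mu_t(B_{1/\eta_1})\le M_c+\eta_1$ for $t\in[-2,0]$. Then for $t\in[-1,0)$, the restriction of $\mu_t$ to $B_{4\varrho R}$ is $M_c\delta_{x(t)}$, with $|x(t)|\le\varrho R$.
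\end{lemma}

\begin{proof}
By Lemma \ref{lem:conc}(a) and scaling, we may assume that $\mu$ is $\eps$-concentrated on an open interval containing $[-1,0)$, with $\eps$ as small as we wish. By Lemma \ref{lem:capture}, $\mu_t(B_{4\varrho R})\le M_c$. Put
\[
\chi_t=\chi\Big(\frac{x}{\varrho R}\Big),\qquad Y(t)=\min_X\int\chi_t\,|x-X|^2\,d\mu_t.
\]
The function $Y$ is continuous and $Y\le C|t|^{2/\beta}$. If $Y(t)=0$, then $\mu_t$ has an atom in $B_{\eps R}$. This atom is heavy by \textbf{(F2)}, and the conclusion holds at time $t$. If $Y(t)>0$, then $B_{4\varrho R}$ contains no heavy atom, so $Y$ is Lipschitz near $t$. We claim that
\begin{equation}\label{Y}
Y'\ge-\frac Y{\beta|t|}\qquad\text{a.e. on }\{Y>0\}.
\end{equation}
Then $Y|t|^{-1/\beta}$ is non-decreasing once it is positive. Since it tends to zero as $t\to0$, we conclude that $Y\equiv0$.

To prove \eqref{Y}, scale to $|t|=1$. Let $X$ be the barycenter of $\chi_t\mu_t$, and let $\psi=\chi_t|x-X|^2$. Then
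\[
Y'=\int A_0(f)\Delta\psi+\int f\,\nabla\psi\cdot b+\int f\,|x-X|^2\,\partial_t\chi_t.
\]
Write $\mu_t=g_0+g_1+\nu$, where the three parts are the restrictions to $B_{\varrho/2}$, $B_{4\varrho}\setminus B_{\varrho/2}$ and $\R^d\setminus B_{4\varrho}$. Put $h=M_c-\|g_0\|_1$, so that $\|g_1\|_1\le h$.

On the support of $g_1$, both $f$ and $|\nabla\K_0|*\mu_t$ are bounded by a fixed constant. Hence all terms involving $g_1$ are $O(h)$. The terms involving only $g_0$ add up to $2\alpha\F_0(g_0)$. By \eqref{HLS} and H\"older's inequality on $B_\eps$, this is at least $h\eps^{-\alpha}/C$. Finally, $b^\nu=\nabla\K_0*\nu$ satisfies $|b^\nu|+|Db^\nu|\le C\eps$ on $B_{2\varrho}$. By the choice of $X$,
\[
\int g_0\,(x-X)\cdot b^\nu=\int\chi_tf\,(x-X)\cdot\big(b^\nu(x)-b^\nu(X)\big)+O(h)\ge-C\eps Y-Ch.
\]
Altogether $Y'\ge(\eps^{-\alpha}/C-C)h-C\eps Y$. This gives \eqref{Y} for small $\eps$.
\end{proof}

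\section{Rigidity}\label{sec:rigid}

\subsection{Equilibria}

Here and below, the drift $b=\nabla\K_0*\mu$ at an atom omits the contribution of that atom.

\begin{lemma}\label{lem:equil}
Let $\mu=f\,dx+M_c\sum_{i=1}^N\delta_{x_i}$ have center of mass $0$. Here $N\ge0$, the $x_i$ are distinct, and $0\le f\in L^1\cap L^\infty$ vanishes near them. Suppose that, for some $\lambda\ge0$,
\[
\nabla A_0(f)=f\,(b-\lambda x),\qquad b(x_i)=\lambda x_i.
\]
Then $\mu$ has mass at most $M_c$.
\end{lemma}

\begin{proof}
The function $A_0(f)$ is locally Lipschitz, and $\nabla P(f)=b-\lambda x$ on the open set $\{f>0\}$.

\step1 We use the first variation of the symmetrization in \cite{CHVY}. Fix a direction $e_1$. Slice each set $\{f>h\}$ into maximal segments parallel to $e_1$; almost all of them are bounded. The layer cake formula gives $\mu=\int\nu_\sigma\,d\pi(\sigma)$. Here $\nu_\sigma$ is the length measure on a segment $\sigma$, or one of the atoms, which we regard as degenerate segments. Let $\xi_\sigma$ be the first coordinate of the midpoint of $\sigma$.

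Since $P(f)$ takes the same value at both ends of a segment,
\begin{equation}\label{seg}
\int b\cdot e_1\,d\nu_\sigma=\lambda\,\xi_\sigma\,\nu_\sigma(\R^d).
\end{equation}
This also holds for the atoms. Put $\Gamma(\sigma,\sigma')=\iint_{x\ne y}\partial_1\K_0(x-y)\,d\nu_\sigma(x)\,d\nu_{\sigma'}(y)$, which is antisymmetric. Multiply \eqref{seg} by $\tanh\xi_\sigma$, integrate and symmetrize to obtain
\begin{equation}\label{sym}
\iint(\tanh\xi_\sigma-\tanh\xi_{\sigma'})\,\Gamma(\sigma,\sigma')\,d\pi\,d\pi\ge0.
\end{equation}
The integral converges absolutely, because $\iint_{x\ne y}|\nabla\K_0|\,d\mu\,d\mu<\infty$.

Under $\nu_\sigma\otimes\nu_{\sigma'}$, the distribution of $(x-y)\cdot e_1$ is symmetric and unimodal about $\xi_\sigma-\xi_{\sigma'}$. Also, $\K_0$ is even in the first coordinate and strictly decreasing in its absolute value. Hence $\Gamma$ has the strict sign of $\xi_{\sigma'}-\xi_\sigma$ for almost every pair with $\xi_\sigma\ne\xi_{\sigma'}$. So \eqref{sym} forces $\xi_\sigma$ to be constant almost everywhere. The constant is $0$, because $\mu$ is centered.

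This holds in every direction. Thus $f$ is radially non-increasing, and any atom lies at the origin. If there is an atom, then $f$ vanishes near the origin, so $f=0$ and we are done.

\step2 Suppose that $\mu=f\,dx$ and $\|f\|_1>\theta M_c$ for some $\theta>1$. We compare masses as in \cite{KY}. For radial $g$, let $G_g=-\partial_r(\K_0*g)$. Then
\[
|\partial B_r|\,G_g(r)=\int g\cdot\big(\mathbf 1_{B_r}*(-\Delta\K_0)\big).
\]
The second factor is non-negative and radially non-increasing, since $\alpha\le d-2$. So $G_g\le G_f$ whenever $g(B_r)\le f(B_r)$ for all $r$.

Let $W=\theta s^{-d}V(\cdot/s)$. By \eqref{V}, $-\partial_rP(W)=\theta^{m-2}G_W$ where $W>0$. The ratio $f(B_r)/W(B_r)$ is continuous in $(r,s)\in[0,\infty]\times(0,\infty)$, and it exceeds $1$ at $r=\infty$. Its minimum over $r$ is at least $1$ for large $s$ and less than $1$ for small $s$. Choose $s$ so that the minimum equals $1$, and let it be attained at $r_1\in[0,\infty)$.

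Then $f(r_1)=W(r_1)$. This value is positive, since otherwise $f$ and $W$ would have the same mass. Just to the right of $r_1$,
\[
-\partial_rP(f)=G_f+\lambda r\ge G_W>\theta^{m-2}G_W=-\partial_rP(W).
\]
Hence $f<W$ there, and the ratio falls below $1$. This is a contradiction.
\end{proof}

\subsection{Flows of Supercritical Mass}

Let $\mathcal A$ be the set of $a>M_c$ such that $a\delta_0$ is the initial value of a limit flow. By compactness, $\mathcal A$ is closed in $(M_c,\infty)$. Rescaling with $\lambda\to0$ shows that the mass of any atom of a limit flow belongs to $\mathcal A$ if it exceeds $M_c$. Rescaling with $\lambda\to\infty$ shows the same for the total mass of a limit flow.

We consider two types of limit flows with mass $a$ and center of mass $0$:
\begin{itemize}
\item[\textbf{(D)}] $\mu$ is defined on $[0,\infty)$, and $\mu_0=a\delta_0$;
\item[\textbf{(E)}] $\mu$ is defined on $\R$, and $\sup_{t\le0}\int|x|^3d\mu_t<\infty$. For this type we consider only times $t\le0$.
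\end{itemize}
Let $\eta_0$ be the constant of Lemma \ref{lem:conc} for $\eps=\eps_0$.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $a\in\mathcal A$, and suppose that either $a\le M_c+\eta_0$ or $a=\min\mathcal A$. Then every flow of type \textbf{(D)} or \textbf{(E)} with mass $a$ equals $a\delta_0$.
\end{proposition}

\begin{proof}
\textit{Step 1: An atom of mass greater than $M_c$ carries the whole mass.}
This is clear if $a=\min\mathcal A$. Otherwise, let $(x_1,t_1)$ be such an atom. By Lemma \ref{lem:conc} and scaling, the flow is $\eps_0$-concentrated about it at all earlier times after the initial one. So Lemma \ref{lem:capture} gives
\[
\mu_{t_1}(\{x_1\})\ge\mu_t\big(B_{4\varrho(t_1-t)^{1/\beta}}(x_1)\big).
\]
For type \textbf{(E)}, the right side tends to $a$ as $t\to-\infty$. For type \textbf{(D)}, letting $t\to0$ in the concentration property shows that $|x_1|\le\eps_0t_1^{1/\beta}$. So the right side tends to $a$ as $t\to0$.

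\step2 The second moment $I(t)=\int|x|^2d\mu_t$ is continuous. Suppose $I(t_1)>0$, and let $(t_0,t_1]$ be the maximal interval ending at $t_1$ on which $I>0$. By Step 1 and \textbf{(F2)}, all atoms on this interval have mass exactly $M_c$. Let $N(t)$ be their number.

Fix $t_*\in(t_0,t_1)$. Each atom of $\mu_{t_*}$ has a neighborhood whose mass is at most $M_c+\eta_1$ at nearby times. At those times, each neighborhood contains at most one atom, and there are no atoms elsewhere. So $N(t)\le N(t_*)$ for $t$ near $t_*$. By Lemma \ref{lem:vacuum}, equality holds just before $t_*$. It follows that $N$ is non-increasing. Since it is a bounded integer, it is constant on some interval $(t_0,t_2)$.

Now let $t_*\in(t_0,t_2)$. Each of the neighborhoods contains an atom at times slightly later than $t_*$. Lemma \ref{lem:vacuum} applies to these atoms at a scale independent of the time. Applying it at one such time shows that, for $t$ near $t_*$, each atom is surrounded by a vacuum of fixed radius. By \textbf{(F2)}, the density $f$ is bounded. Taking $\phi$ in \eqref{weak} affine near an atom and supported in its vacuum gives $\dot x_i=b(x_i)$.

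\step3 Lemma \ref{lem:energy} therefore applies on $(t_0,t_2)$. With $\Lambda=I^{\beta/2}$, it gives $\Lambda'=\alpha\beta I^{\alpha/2}E$ and
\[
\Lambda''=\alpha\beta I^{\alpha/2}\Big(\frac{I'^2}{4I}-\int|w|^2d\mu_t\Big)=-\alpha\beta I^{\alpha/2}\int\Big|w-\frac{I'}{2I}x\Big|^2d\mu_t.
\]
Thus $\Lambda$ is concave on $(t_0,t_2)$. It cannot be affine and non-decreasing there. If it were, then $w=\lambda x$ with $\lambda\ge0$ at almost every time, and Lemma \ref{lem:equil} would give $a\le M_c$.

\step4 Suppose $t_0>-\infty$. Then $\mu_{t_0}=a\delta_0$, and \eqref{tail} gives $\Lambda\le C(t-t_0)$. By concavity, $\Lambda(t)/(t-t_0)$ has a limit $\ell\in(0,\infty)$ as $t\searrow t_0$. Rescale about $(0,t_0)$ with $\lambda\to0$. Second moments converge by \eqref{tail}, so we obtain a flow of type \textbf{(D)} with mass $a$ and $\Lambda=\ell t$.

Suppose instead that $t_0=-\infty$. Then $\Lambda$ is concave, positive and bounded near $-\infty$. So it is non-increasing there and has a limit $\ell\in(0,\infty)$. Time translates converge along a subsequence, and the third moment bound yields a flow of type \textbf{(E)} with mass $a$ and $\Lambda\equiv\ell$.

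In both cases, Steps 2 and 3 applied to the new flow give a contradiction.
\end{proof}

\section{Finite Time Blow Up}\label{sec:blow}

It remains to exclude the constant flow $a\delta_0$ with $a>M_c$. Suppose that it is the limit of solutions $u^n$, and put
\[
\rho_j=4^{-j},\qquad Q_j(t)=\sup_{|x|\le1}u^n_t(B_{\rho_j}(x)).
\]
Note that $u^n_t(B_2)\le a+o(1)$ uniformly on $[0,3]$. Define $\kappa$ by $\kappa/(1-\kappa)=\vartheta:=4^{-4}$.

\begin{lemma}[One Step Between Scales]\label{lem:step}
There is $\tau>0$ such that the following holds for all large $k$ and all $n,j\ge k$. If $\J=[t-(\tau+1)\rho_j^\beta,t]\subset[0,3]$ and $Q_{j+k}\ge a-1/k$ on $\J$, then
\begin{equation}\label{step}
Q_{j+1}(t)\ge(1-\kappa)\inf_{\J}Q_j+\kappa\inf_{\J}Q_{j+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_0=\frac12ac\alpha4^{-\alpha-1}$ and $\tau=6/c_0$. Take counterexamples with $k\to\infty$. At the left endpoint of $\J$, choose a ball of radius $\rho_{j+k}$ with mass at least $a-2/k$. Rescale by $\rho_j$ about its center and that time, and call the rescaled solution $u$. A subsequence converges to a flow of type \textbf{(D)} with mass $a$.

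Any two subsets of the original $B_2$ with mass at least $3a/4$ intersect. Hence the concentration balls remain at bounded distance, and the limit is a point mass at every time in $[0,\tau+1]$. By \textbf{(F4)} it is $a\delta_0$. By \textbf{(F3)} and \eqref{bounds}, on $\{1/8\le|x|\le4\}\times[1,\tau+1]$ we have
\[
A^r(u)/u=o(1),\qquad b\cdot x/|x|\le-c_0.
\]
The intersection property also gives $u_s(B_3)\ge Q_j$ and $u_s(B_{3/16})\ge Q_{j+2}$ at corresponding times.

Choose a non-increasing $C^2$ function $g$ that equals $1$ on $(-\infty,0]$, vanishes on $[1/16,\infty)$, and is convex near $1/16$. Then $g''\ge-Cg$. Let $R(s)$ decrease linearly from $3$ to $3/16$ on $[1,\tau+1]$, so that $|R'|\le c_0/2$. The function $Z(s)=\int g(|x|-R(s))\,du_s$ satisfies
\[
Z'\ge\int_{|x|>3/16}u\Big(\frac{c_0}2|g'|-o(1)(g+|g'|)\Big)\ge-o(1)\Big(Z-\inf_\J Q_{j+2}\Big).
\]
Also $Z(1)\ge\inf_\J Q_j$ and $Z(\tau+1)\le Q_{j+1}(t)$. Gronwall's inequality now gives \eqref{step} for large $k$, a contradiction.
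\end{proof}

\begin{proposition}[No Slow Loss of Mass]\label{prop:neck}
If the constant flow $a\delta_0$ is a limit flow, with $a>M_c$, then there is a flow of type \textbf{(E)} with mass $a$ that is not a point mass at time $0$.
\end{proposition}

\begin{proof}
Fix $k>8/a$ as in Lemma \ref{lem:step}. Below, $o(1)$ refers to $n\to\infty$.

\step1 Let $q_j(t)=\inf_{[t,3]}Q_j$. This is non-decreasing in $t$ and non-increasing in $j$. Choose $j_0=j_0(n)\to\infty$ so slowly that $q_{j_0}(0)=a+o(1)$. By monotonicity,
\[
\int_1^2\big(q_j(t+\rho_j)-q_j(t-\rho_j)\big)\,dt\le2M\rho_j.
\]
So there is $t_*\in[1,2]$ such that the numbers $e_j=q_j(t_*+\rho_j)-q_j(t_*-\rho_j)$ satisfy $\sum_{j\ge j_0}e_j=o(1)$.

Put $y_j=a-q_j(t_*)$. This sequence is non-decreasing, and $y_{j_0}=o(1)$. Since $u^n$ is bounded on $[0,3]$, we have $y_j\to a$ as $j\to\infty$. Let $J>j_0$ be the first index with $y_J>1/k$.

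\step2 Let $j_0\le j<J-k$. For large $n$ we have $\rho_{j+1}\ge(\tau+1)\rho_j^\beta$. So Lemma \ref{lem:step} applies at all $t\in[t_*+\rho_{j+1},3]$, and it gives
\[
y_{j+1}\le(1-\kappa)y_j+\kappa y_{j+2}+e_{j+1}.
\]
Consequently $y_{j+1}-y_j\le\vartheta(y_{j+2}-y_{j+1})+2e_{j+1}$. Iterating up to the index $J-k$ and summing, we find
\[
y_l\le y_{j_0}+2M\vartheta^{J-k-l}+4\sum_{j\ge j_0}e_j\qquad\text{for }j_0\le l\le J-k.
\]
Since $\rho_J\le\rho_{J-i}$, it follows for every fixed $i\ge0$ that
\begin{equation}\label{decay}
Q_{J-i}(t)\ge a-C4^{-4i}-o(1)\qquad\text{for }t\in[t_*-\rho_J,3].
\end{equation}
When $J-i\le j_0$, this holds by the choice of $j_0$.

\step3 Choose $s_n\in[t_*,3]$ with $Q_J(s_n)<a-1/k$. At this time some ball $B_{\rho_{J-1}}(x_n)$ has mass at least $a-2/k$, and necessarily $x_n\to0$. Rescale by $\rho_J$ about $(x_n,s_n)$. In the new variables, \eqref{decay} holds on a past interval of length at least $\rho_J^{1-\beta}\to\infty$.

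We obtain a limit flow $\nu$ on $\R$ with mass between $a-2/k$ and $a$. By the intersection property, the balls in \eqref{decay} stay at bounded distance. So for each $t\le0$ and each large $i$, some closed ball of radius $4^i$ has $\nu_t$-mass at least $a-C4^{-4i}$. These balls meet one another. Hence $\nu$ has mass $a$, and its third moment about its center of mass is bounded for $t\le0$. After a translation, $\nu$ is of type \textbf{(E)}.

If $\nu_0$ were a point mass, we would have $Q_J(s_n)\to a$. This contradicts the choice of $s_n$.
\end{proof}

\begin{proof}(\textbf{Theorem \ref{thm:main}})
Suppose the theorem fails. Then there are solutions with mass at least $M_c+\delta$ in balls $B_{r_n}(x_n)$, where $r_n\to0$, $B_{nr_n}(x_n)\subset D$ and $T_\star>nr_n^\beta$. Rescaling by $r_n$ about $(x_n,0)$ gives a limit flow of mass greater than $M_c$. Thus $\mathcal A\ne\emptyset$.

Either $\mathcal A$ contains some $a\le M_c+\eta_0$, or it has a minimum $a$. By Proposition \ref{prop:rigid}, a flow starting from $a\delta_0$ is constant. Proposition \ref{prop:neck} then gives a flow of type \textbf{(E)} that contradicts Proposition \ref{prop:rigid}.
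\end{proof}

\begin{proof}(\textbf{Corollary \ref{cor}})
For (i), choose a ball on which $g$ has mass greater than $M_c$, and apply Theorem \ref{thm:main} to its dilations. Taking $g$ compactly supported gives any prescribed mass above $M_c$. For (ii), the limit is at most $M_c$ by Theorem \ref{thm:main}, applied at each time. If it were smaller, Theorem \ref{thm:cont}(i) would bound $u$ uniformly.
\end{proof}

\section{Conclusion}

For every admissible problem satisfying \textbf{(B1)} and \textbf{(B3)}, the mass $M_c$ of \cite{BRB} is the exact threshold for finite time blow up. It is also the local threshold for every individual solution. The constants $r_0$ and $L$ come from compactness and are not explicit. We have not treated solutions of mass exactly $M_c$, concentration on the boundary of a bounded domain, or logarithmic kernels.

\section{Appendix}

\subsection{Auxiliary Lemmas}

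\begin{lemma}[Local Boundedness]\label{lem:DG}
Let $0\le r\le1$. Let $u$ be a weak solution of $\partial_tu=\Delta A^r(u)-\nabla\cdot(ub)$ in $\mathcal Q=B_1\times(-1,0]$, with $0\le u\le L$ and $|b|\le L$. Then
\[
u\le C_L\big(\|u\|_{L^1(\mathcal Q)}^\gamma+r^d\big)\quad\text{in }B_{1/2}\times(-1/2,0],
\]
where $\gamma=\gamma(d,\alpha)>0$.
\end{lemma}

\begin{proof}
Let $0<k\le L$ with $k\ge Cr^d$, and put $k_j=k(2-2^{-j})$. Let $\mathcal Q_j$ be the usual cylinders shrinking from $\mathcal Q$ to $B_{1/2}\times(-1/2,0]$, with cutoffs $\zeta_j$. Set $Y_j=|\{u>k_j\}\cap\mathcal Q_j|$ and $v_j=(u-k_j)_+\zeta_j$. Testing with $v_j\zeta_j$ and using \eqref{bounds} gives
\[
\sup_t\int v_j^2+k^{m-1}\iint|\nabla v_j|^2\le Ck^{1-m}4^jY_j.
\]
The parabolic Sobolev inequality then gives $Y_{j+1}\le C^{j+1}k^{-p}Y_j^{1+2/d}$ for some $p=p(d,\alpha)$. So $Y_j\to0$ if $Y_0\le k^{pd/2}/C$. Since $Y_0\le\|u\|_{L^1(\mathcal Q)}/k$, the lemma follows.
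\end{proof}

\begin{lemma}[Local Compactness]\label{lem:comp}
Let $u^n$ solve $(\mathrm P_{r_n})$ with $r_n\to0$, and let $u^n_t\to\mu_t$ for each $t$. Suppose the $u^n$ are locally uniformly bounded in an open space-time set. On that set $\mu_t=f\,dx$, $\nabla A^{r_n}(u^n)\rightharpoonup\nabla A_0(f)$ in $L^2_{loc}$, and
\[
\partial_tf=\Delta A_0(f)-\nabla\cdot(f\,\nabla\K_0*\mu_t).
\]
If the local bounds hold throughout space, a subsequence converging for each $t$ always exists.
\end{lemma}

\begin{proof}
By \eqref{bounds} and the mass bound, the drifts are locally bounded. The equation then gives weak equicontinuity in time, which proves the last assertion. The drifts converge pointwise, because the kernels are uniformly integrable at the origin and decay uniformly at infinity. Testing with $A^{r_n}(u^n)\zeta^2$, for a cutoff $\zeta$, bounds $A^{r_n}(u^n)$ in $L^2_tH^1_{loc}$. Also $u^n\to f$ strongly in $L^2_tH^{-1}_{loc}$. So the product $u^nA^{r_n}(u^n)$ passes to the limit, and Minty's monotonicity argument identifies the weak limit of $A^{r_n}(u^n)$ as $A_0(f)$.
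\end{proof}

\begin{lemma}[Energy and Virial Identities]\label{lem:energy}
On a compact time interval, let $\mu_t=f\,dx+M_c\sum_{i=1}^N\delta_{x_i(t)}$ with $N\ge0$ and $0\le f\in L^\infty_t(L^1\cap L^\infty)$. Suppose that the $x_i$ stay at positive distance from each other and from $\operatorname{supp}f(t)$. With $b=\nabla\K_0*\mu_t$, suppose that $\dot x_i=b(x_i)$ and that $f$ is a weak solution of $\partial_tf=\Delta A_0(f)-\nabla\cdot(fb)$. Set $w=b-\nabla P(f)$ on $\{f>0\}$, $w(x_i)=\dot x_i$, and
\[
E=\frac{\overline A}{m-1}\int f^m-\frac12\iint_{x\ne y}\K_0(x-y)\,d\mu_t\,d\mu_t.
\]
Then $E'=-\int|w|^2d\mu_t$. If $I=\int|x|^2d\mu_t$ is bounded, then $I'=2\int x\cdot w\,d\mu_t=2\alpha E$.
\end{lemma}

\begin{proof}
The drift is bounded on the support of $f$. Testing with $A_0(f)\chi(x/R)^2$ and letting $R\to\infty$ shows that $A_0(f)\in L^2_tH^1$, so $\partial_tf\in L^2_tH^{-1}$. The chain rule \cite{AL} allows the test function $(P(f)-\sigma)_+$, which is a Lipschitz function of $A_0(f)$. Letting $\sigma\to0$ gives $\sqrt f\,\nabla P(f)\in L^2$ and
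\[
\frac d{dt}\,\frac{\overline A}{m-1}\int f^m=\int f\,w\cdot\nabla P(f).
\]
Thus $\mu$ solves the continuity equation with velocity $w\in L^2(d\mu_t\,dt)$. Smoothing $\K_0$ near the origin and passing to the limit shows that the derivative of $\frac12\iint_{x\ne y}\K_0\,d\mu_t\,d\mu_t$ is $\int w\cdot b\,d\mu_t$. Subtracting gives the energy identity.

The continuity equation also gives $I'=2\int x\cdot w\,d\mu_t$. Integrating by parts and symmetrizing,
\[
\int x\cdot w\,d\mu_t=d\int A_0(f)-\frac\alpha2\iint_{x\ne y}\K_0(x-y)\,d\mu_t\,d\mu_t=\alpha E.\qedhere
\]
\end{proof}

\end{document}
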